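# Matchings with few colours in complete graphs and hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gyárfás, Sárközy and Selkow determined the least $n$ such that every $t$-colouring of $K_n$ has a matching of size $k$ that misses a colour. We extend their theorem to complete $r$-uniform hypergraphs: for each $r$, the exact formula conjectured by Gyárfás holds for all but finitely many pairs $(t,k)$. For graphs, we prove their conjecture on 2-coloured matchings in 4-coloured complete graphs. We also show that their candidate colourings for five and six colours are not extremal.

## 1. Introduction

Let $R_r(k;s,t)$ be the least $n$ such that every $t$-colouring of the edges of the complete $r$-uniform hypergraph $K_n^r$ has a matching of $k$ edges using at most $s$ colours. Put $N_h=1+r+\dots+r^{h-1}$, with $N_0=0$. Gyárfás [8] (see also [4, 10]) proposed the bound
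$$R_r(k;s,t)\le kr+\left\lfloor \frac{(k-1)(t-s)}{N_s}\right\rfloor. \tag{1}$$
To our knowledge, the best previous results are the following.

* For $s=1$, (1) is due to Cockayne and Lorimer [5] for graphs and to Alon, Frankl and Lovász [1] in general.
* For $r=2$ and $s=t-1$, equality in (1) is the main theorem of Gyárfás, Sárközy and Selkow [9]; see also [2, 6]. Bucić and Khamseh [3] strengthened it from matchings to paths.
* For $r\ge3$ and $1<s<t$, the only case settled is $r=t=3$, $s=2$. It is due to Terpai [10], building on Bushaw et al. [4].
* The case $r=s=2$, $t=4$ is conjectured in [9]. The bound fails for $r=s=2$, $t=6$ [9, 10].

Our main result covers every uniformity and every number of colours.

**Theorem 1.** *For every $r\ge2$ there is $C(r)$ such that, for all $t\ge2$ and $k\ge1$ with $\max\{t,k\}\ge C(r)$,*
$$R_r(k;t-1,t)=kr+\left\lfloor\frac{k-1}{1+r+\dots+r^{t-2}}\right\rfloor .$$

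The threshold on $k$ does not depend on $t$, and for large $t$ there is no restriction on $k$. In particular, let $n$ be a large multiple of $r$. Then $K_n^r$ has a $t$-colouring in which every perfect matching uses all colours if and only if $n\ge N_t+r-1$.

For each $r\ge3$, finitely many pairs $(t,k)$ are not covered by Theorem 1. Our $C(r)$ comes from Ramsey's theorem and is very large.

For graphs we go beyond $s=t-1$ and prove the conjecture from [9] in full.

**Theorem 2.** *For every $k\ge1$, $R_2(k;2,4)=\lfloor(8k-2)/3\rfloor$.*

For $s=2$ and $t=5,6$, the best colourings in [9] have about $(t+1)k/2$ vertices. The authors ask whether this is extremal for $t=6$. It is not.

**Proposition 3.** *If $t\ge5$ and $k-1$ is a positive multiple of $2^{t-1}$, then*
$$R_2(k;2,t)\ge \tfrac12\,(t+1+2^{2-t})(k-1)+2.$$

Thus, for $r=s=2$, the bound (1) holds for all $k$ exactly when $t\le4$.

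Sections 2–4 prove Theorem 1, and Section 5 proves the graph results. The neutral sets and tiles below generalise Terpai's "universal" sets [10]. Lemma 7 generalises the idea of peeling off a vertex with a monochromatic star [2, 10]. Geometric weights like those in Proposition 9 appear in [3].

## 2. Set-up

Fix $r\ge2$ and consider a colouring $c:\binom Vr\to[t]$. For $U\subseteq V$, let $\ell_i(U)$ be the least number of vertices of $U$ left uncovered by a matching in $U$ that avoids colour $i$. Put
$$\delta_i(U)=\max\{0,\ell_i(U)-r+1\}.$$
Combining matchings gives
$$\delta_i(U)\le\delta_i(U\setminus W)+\ell_i(W)\qquad(W\subseteq U). \tag{2}$$

For $t,d\ge1$, a *$(t,d)$-counterexample* is a $t$-colouring with $|V|<dN_t$ and $\delta_i(V)\ge d$ for all $i$. Call $(t,d)$ *bad* if one exists.

**Theorem 4.** *For each $r$, only finitely many pairs $(t,d)$ are bad.*

**Proof of Theorem 1 from Theorem 4.** Let $p=\lfloor(k-1)/N_{t-1}\rfloor$ and $d=p+1$, so that $k\le dN_{t-1}$. Suppose a $t$-colouring on $n=kr+p$ vertices has no matching of size $k$ missing a colour. Then $\delta_i(V)\ge d$ for all $i$, and $n\le rdN_{t-1}+d-1<dN_t$. So $(t,d)$ is bad, which bounds $t$, $d$ and hence $k$.

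For the lower bound we use the standard construction [9, 10]. Partition $kr+p-1$ vertices into $A_1,\dots,A_t$ with $|A_i|=pr^{i-1}$ for $i<t$. Colour each edge by the least index of a part it meets.

A matching avoiding $t$ has at most $pN_{t-1}\le k-1$ edges. A matching avoiding $i<t$ covers at most $(r-1)pN_{i-1}=|A_i|-p$ vertices of $A_i$, so it covers fewer than $kr$ vertices in total. ∎

A nonempty set $W$ is *neutral* if $\ell_i(W)=0$ for all $i$. It is a *tile* if $|W|=N_t$ and $\ell_i(W)\le1$ for all $i$. A colouring is *reduced* if it has no neutral set; this property passes to subsets.

By (2), deleting a neutral set from a $(t,d)$-counterexample leaves a $(t,d)$-counterexample. If $d\ge2$, deleting a tile leaves a $(t,d-1)$-counterexample.

## 3. A fixed number of colours

Given disjoint sets $A_1,\dots,A_t$, the *profile* of a set $S$ is $(|S\cap A_i|)_i$. We use the product Ramsey theorem [7] in the following form. Suppose the subsets of $\bigcup A_i$ of size at most $r$ are coloured with a bounded number of colours. If the $A_i$ are large enough, they have subsets of any prescribed size on whose union the colour depends only on the profile.

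A *frame* consists of disjoint sets $A_1,\dots,A_t$ and an ordered partition of $[t]$ into *levels* of size one or two, with these properties.

* **(F1)** Every edge of colour $i$ inside $\bigcup_jA_j$ meets $A_i$.
* **(F2)** If $j$ is on an earlier level than $i$, no edge with one vertex in $A_j$ and $r-1$ in $A_i$ has colour $i$.
* **(F3)** For each level $\{i,j\}$ there are positive integers $a_i,a_j$ with $a_i+a_j=r-1$ such that no edge with $a_i$ vertices in $A_i$ and $a_j+1$ in $A_j$ has colour $i$. The same holds with $i$ and $j$ interchanged.

**Lemma 5.** *For all $t,m$ there is $d(t,m)$ such that every reduced $t$-colouring with all $\delta_i(V)\ge d(t,m)$ has a frame with all $|A_i|\ge m$.*

**Proof.** The vertices missed by a maximum matching avoiding $i$ span only edges of colour $i$. So we can find disjoint sets $A_i$, as large as we wish, with $A_i$ monochromatic in colour $i$. By the product Ramsey theorem, we may assume that the colour of an edge in their union depends only on its profile.

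Suppose such an edge has colour $i$ and misses $A_i$. Take $r$ disjoint edges with its profile. Their union has a perfect matching of colour $i$, and another whose edges each lie inside some $A_j$ with $j\ne i$. So it is neutral. This proves (F1).

For $i\ne j$, let $a_{ij}$ be the largest $a$ such that edges with $a$ vertices in $A_i$ and $r-a$ in $A_j$ do not have colour $i$. Then $0\le a_{ij}\le r-1$. Since $a=a_{ij}+1$ gives colour $i$, we have $a_{ij}+a_{ji}\ge r-1$. Define a matrix $\rho$ by $\rho_{ij}=a_{ij}/(r-a_{ij})$ and $\rho_{ii}=0$.

We claim that $\rho$ has spectral radius less than 1. Otherwise the Perron–Frobenius theorem gives a nonzero $w\ge0$ with $\rho w\ge w$. As $\rho$ is rational, we may take all $w_i$ to be integers divisible by $(r!)^2$. There are finitely many possible matrices $\rho$, so $w$ is bounded in terms of $r,t$. Choose $W$ with $w_j$ vertices in each $A_j$.

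Fix $i$ and write $w_i=\sum_{j\ne i}x_j$, where $0\le x_j\le\rho_{ij}w_j$ and $r!$ divides $x_j$. For each $x_j>0$, cover $x_j$ vertices of $W\cap A_i$ by edges with $a_{ij}$ vertices in $A_i$ and $r-a_{ij}$ in $W\cap A_j$. The number of vertices left in each $W\cap A_j$ is divisible by $r$, so they can be matched inside $A_j$. Thus $\ell_i(W)=0$ for every $i$, a contradiction.

By the claim, the product of the entries of $\rho$ along any cycle is less than 1, and every principal minor of $I-\rho$ is positive.

Write $j\prec i$ if $a_{ij}=r-1$, that is, $\rho_{ij}=r-1$. If $j\not\prec i$, then $a_{ji}\ge1$ and so $\rho_{ji}\ge1/(r-1)$. Cycles of length two and three now show that $\prec$ is asymmetric and transitive.

If $i,j$ are incomparable, then $r\ge3$, and $a=a_{ij}$ and $a'=r-1-a$ are positive. Hence
$$\rho_{ij}\rho_{ji}\ge\frac{aa'}{aa'+r}\ge\theta:=\frac{r-2}{2r-2}\ge\frac14 .$$
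Suppose 2 is incomparable with both 1 and 3. The corresponding principal minor is
$$1-\rho_{12}\rho_{21}-\rho_{23}\rho_{32}-\rho_{13}\rho_{31}-\rho_{12}\rho_{23}\rho_{31}-\rho_{13}\rho_{32}\rho_{21}.$$
If 1 and 3 are comparable, this is at most $1-2\theta-1/(r-1)=0$. Otherwise, by the AM–GM inequality, it is at most $1-3\theta-2\theta^{3/2}\le0$. Both are impossible.

So each colour is incomparable with at most one other. By transitivity, $\prec$ is therefore a linear order of levels of size at most two, and (F2) holds. For a level $\{i,j\}$, taking $a_i=a_{ij}$ and $a_j=r-1-a_{ij}$ gives (F3). ∎

Frames contain tiles. If $h$ colours lie on levels earlier than that of $i$, put
$$w_i=\begin{cases}r^h&\text{if $i$ is alone on its level,}\\ (a_i+1)r^h&\text{otherwise.}\end{cases}$$
The earlier levels have total weight $N_h$, and $\sum_i w_i=N_t$.

Take $w_j$ vertices from each $A_j$, and fix $i$. If its level is $\{i,j\}$, then $r^h$ edges as in (F3) cover the chosen vertices of $A_j$ and all but $r^h$ of those of $A_i$. In either case, edges as in (F2) cover the earlier levels and $(r-1)N_h=r^h-1$ further vertices of $A_i$. Later weights are divisible by $r$, so later parts can be matched internally. Only one vertex is missed, so the chosen set is a tile.

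**Proposition 6.** *For each $t$, only finitely many pairs $(t,d)$ are bad.*

**Proof.** Let $d_1=d(t,N_t)$. Choose $m$, $M$ and $d$ sufficiently large, in this order. Suppose there is a $(t,d)$-counterexample, which we may take to be reduced.

By Lemma 5 it has a frame with $|A_i|=Mw_i$, which is a union of $M$ tiles. Delete this frame. Then use Lemma 5 to delete further tiles until a $(t,d_1)$-counterexample $L$ remains. Thus $|L|<d_1N_t$.

By the product Ramsey theorem, shrink each $A_i$ to size $mw_i$ so that the following holds. For every $v\in L$ and every $(r-1)$-set $T\subseteq\bigcup A_i$, the colour $c(T\cup\{v\})$ depends only on $v$ and the profile of $T$.

The set $V'=L\cup\bigcup A_i$ is obtained from $V$ by deleting tiles. It is a $(t,d')$-counterexample with $d'=d_1+m$. We show that $|V'|\ge d'N_t$, a contradiction.

*Types.* Vertices of $A_i$ have type $i$. Say that a colour $l$ is *attached* to $v\in L$ if $v$ together with $r-1$ vertices of $A_l$ forms an edge of colour $l$. Place $v$ on the last level containing an attached colour, or on the first level if there is none.

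If this level is $\{j\}$, give $v$ type $j$. If it is $\{i,j\}$, consider an edge formed by $v$, $a_i$ vertices of $A_i$ and $a_j$ vertices of $A_j$. Its colour differs from one of $i,j$, say from $i$. Then give $v$ type $j$.

Let $p_i$ be the number of vertices of type $i$. Then $p_i=mw_i+O(1)$, where implied constants depend only on $r,t$.

*Matchings.* Fix a colour $i$, and let $P$ be the number of vertices on earlier levels. Build a matching avoiding $i$ as follows.

1. Join each vertex on an earlier level to $r-1$ vertices of $A_i$. This avoids $i$ by (F2), or because $i$ is not attached to that vertex.
2. If the level is $\{i,j\}$, take $q_j=\lfloor p_j/(a_j+1)\rfloor$ edges, each with $a_j+1$ vertices of type $j$ and $a_i$ vertices of $A_i$. Use all type-$j$ vertices of $L$, in different edges. This avoids $i$ by (F3) and the choice of types.
3. Join each vertex of $L$ on a later level to $r-1$ vertices of $A_l$, where $l$ is an attached colour on its level.
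4. The remaining vertices of types other than $i$ lie in $\bigcup_{j\ne i}A_j$. Cover all but at most $r-1$ of them, using (F1).

Steps 1 and 2 need $m(w_i-1)+O(1)$ vertices of $A_i$, so all steps are possible for large $m$.

Put $D=d'+(r-1)P$. Since $\ell_i(V')\ge d'+r-1$, we get $D\le p_i$ for a level $\{i\}$, and $D\le p_i-a_iq_j$ for a level $\{i,j\}$.

In the second case we claim that $D\le\min\{q_i,q_j\}$. If $q_i\neq q_j$, assume by symmetry that $q_i<q_j$. Then
$$D\le(a_i+1)q_i+a_i-a_i(q_i+1)=q_i.$$

Suppose instead that $q_i=q_j=q$. Let $Q$ consist of $p_i-(a_i+1)q$ vertices of $A_i$ and $p_j-(a_j+1)q$ vertices of $A_j$, so $|Q|\le r-1$. If there is a later level, extend $Q$ to an edge using a later set $A_l$. By symmetry assume that this edge avoids $i$, and put it in the matching. If there is no later level, leave $Q$ uncovered; then Step 4 will have no vertices to cover.

Now run Steps 1–4 on the other vertices. At most $q-(r-1)P+r-1$ vertices are uncovered in total. Hence $D\le q$, proving the claim.

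So a level of size one has at least $D$ vertices, and a level of size two has at least $(r+1)D$. Including this level raises $P$ to at least $rP+d'$ or $r^2P+(r+1)d'$, respectively. By induction, initial levels with $h$ colours contain at least $d'N_h$ vertices. Hence $|V'|\ge d'N_t$. ∎

## 4. Many colours

When $d$ is small, large cliques of every colour need not exist. We use the following structural lemma instead.

**Lemma 7.** *There is $t_0=t_0(r)\ge3$ with the following property. Suppose a reduced colouring has a matching of $t_0$ edges of distinct colours. Then there are a nonempty set $B$, two colours (say 1 and 2), and a map $c^*$ from the nonempty subsets of $B$ of size at most $r$ to $\{1,2\}$, such that:*

* **(B1)** *$c(e)=c^*(e\cap B)$ for every edge $e$ meeting $B$;*
* **(B2)** *every partition of a set $S$ in the domain of $c^*$ has a part $S'$ with $c^*(S')=c^*(S)$.*

**Proof.** We first find a long *ladder*: vertices $z_1,z_2,\dots$ labelled by distinct colours $\gamma_1,\gamma_2,\dots$, such that every edge among them has the label of its first vertex as its colour.

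Write the given edges as $e_a=\{v_{a,1},\dots,v_{a,r}\}$. For $a_1<\dots<a_r$, the set $e_{a_1}\cup\dots\cup e_{a_r}$ is not neutral, so some colour occurs in all its perfect matchings. Comparing rows and columns gives $l,s\in[r]$ with
$$c(\{v_{a_1,l},\dots,v_{a_r,l}\})=c(e_{a_s}).$$
By Ramsey's theorem, $(l,s)$ is constant on a long subsequence. We obtain vertices $z_a$ with distinct labels $\gamma_a$ such that each edge has the label of its $s$-th vertex.

Split $z_1,\dots,z_{2r}$ into its first and second halves, or by parity. The two matchings have colours $\{\gamma_s,\gamma_{r+s}\}$ and $\{\gamma_{2s-1},\gamma_{2s}\}$. If $1<s<r$, these sets are disjoint and we have a neutral set. So, reversing the order if necessary, $s=1$.

Choose $t_0$ so that the ladder has length $4r^2+7r+3$. Call its first $2r+3$ vertices *anchors*. Let $Z$ be the next $4r^2+2r$ vertices, and $Z'$ the last $3r$.

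For nonempty $S\subseteq V$ with $|S|\le r$, put $c^*(S)=i$ if there is a set $E$ with $|E|\le2r^2$ such that
$$c(S\cup T)=i\quad\text{for all }T\subseteq Z\setminus(S\cup E)\text{ with }|T|=r-|S|.$$
By the size of $Z$, at most one colour qualifies. If none does, put $c^*(S)=0$, which is not a colour. Note that $c^*=c$ on edges. Also, if $c^*(S)\ne i$, then $S$ extends to an edge of colour other than $i$ by vertices of $Z$ outside any prescribed set of size $2r^2$.

Write $x\to y$ if $c^*(x)$ and $c^*(y)$ are distinct colours and $c^*(\{x,y\})\ne c^*(y)$. Two vertices of distinct colours are joined in at least one direction. For anchors, $c^*(z_a)=\gamma_a$, and $z_a\to z_b$ when $a<b$. Call $x$ *strong* if $x\to z$ for at least $2r+1$ anchors $z$. In particular, $z_1$ is strong.

In the rest of this proof, all partitions have parts of size at most $r$, coloured by $c^*$. We write $+$ for disjoint union.

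**Claim 1.** *If $|U|\le2r$ and $U$ contains a strong vertex $x$, then some colour occurs in every partition of $U$.*

Suppose not. Choose an anchor $z$ with $x\to z$ whose label $\gamma$ is not the colour of any vertex of $U$. Then $z\notin U$. Form $W$ from $U\cup\{z\}\cup Z$ by adding vertices of $Z'$ until $r$ divides $|W|$. We show that $W$ is neutral.

Fix a colour $i$. If $i\ne\gamma$, take a partition of $U$ avoiding $i$. If $i=\gamma$, partition $U+z$ into $\{x,z\}$ and singletons; this also avoids $i$. There are at most $2r$ parts, so we can extend them one at a time, using $Z$, to disjoint edges avoiding $i$.

The rest of $W$ lies in the ladder. If none of these vertices has label $i$, match them arbitrarily. Otherwise $i\ne\gamma$ and $z$ is the first of them. Put the vertex labelled $i$ in the same edge as $z$, and match the others arbitrarily. This proves Claim 1.

Comparing any partition with the one-part partition gives the following.

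$(\ast)$ *If $|S|\le r$ and $S$ contains a strong vertex, then $c^*(S)\ne0$, and $c^*(S)$ occurs in every partition of $S$.*

**Claim 2.** *Some strong vertex $x$ satisfies $x\to y$ whenever $c^*(y)\notin\{0,c^*(x)\}$.*

No directed cycle of length at most four contains a strong vertex. Otherwise we could avoid any colour $i$ by pairing each vertex of colour $i$ with its predecessor and leaving the rest as singletons, contrary to Claim 1.

Let $Y$ consist of $z_1$ and all vertices with a directed path to $z_1$. A shortest such path has length at most two. Indeed, if it ended in $x_3\to x_2\to x_1\to z_1$, then one of $x_2,x_3$ would differ in colour from $z_1$. That vertex would receive an arc from $z_1$, creating a forbidden cycle.

Hence $z_a\to y$ is impossible for $y\in Y$ and an anchor $z_a$ with $a\ge2$, since it would give a cycle of length at most four through $z_1$. So every vertex of $Y$ is strong.

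A cycle $y_0\to y_1\to\cdots$ of length at least five can be shortened, because $y_0$ is joined to $y_2$ or $y_3$. Thus $Y$ is acyclic. Take $x\in Y$ with no in-neighbour in $Y$. It has no in-neighbour at all, which proves Claim 2.

**Claim 3.** *The sets containing $x$ take at most two colours.*

Say $c^*(x)=1$, and suppose colours 2 and 3 also occur. For $j=2,3$, take a minimal $W_j$ with $c^*(x+W_j)=j$. By $(\ast)$ and minimality, every vertex of $W_j$ has colour $j$. Pick $v\in W_2$ and $w\in W_3$. By symmetry assume $v\to w$. The set $x+v+W_3$ has these partitions:

* $x+W_3$ and $\{v\}$, avoiding 1;
* $\{x,v\}$ and singletons, avoiding 2;
* $x+(W_3\setminus\{w\})$ and $\{v,w\}$, avoiding 3;
* singletons, avoiding every other colour.

This contradicts Claim 1 and proves Claim 3.

Name the colours so that all sets containing $x$ have colour 1 or 2. Let $B$ be the set of all vertices with this property. Every vertex of $B$ is strong, since at least $2r+1$ anchors have other colours. So (B2) follows from $(\ast)$.

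For (B1), it suffices to prove the next claim, since we can then add the vertices of $e\setminus B$ to $e\cap B$ one at a time.

**Claim 4.** *If $S$ meets $B$, $|S|<r$ and $c^*(S+v)\ne c^*(S)$, then $v\in B$.*

By symmetry let $c^*(S)=1$ and $c^*(S+v)=2$. Then $c^*(v)=2$ by $(\ast)$. Call $y$ *foreign* if $c^*(y)\notin\{1,2\}$. By $(\ast)$, deleting a foreign vertex from a set meeting $B$ preserves its colour. So assume $S$ has no foreign vertices, and pick $u\in S\cap B$.

Let $W$ be any set of at most $r-1$ foreign vertices. If $c^*(v+W)\ne2$, then $S+v+W$ has these partitions:

* $S+v$ and singletons, avoiding 1;
* $S$ and $v+W$, avoiding 2;
* $u+W$ and singletons, avoiding every other colour.

This contradicts Claim 1, so $c^*(v+W)=2$. Taking $W$ to be a single foreign anchor shows that $v$ is strong. Every set containing $v$ splits into some $v+W$ and singletons of colour 1 or 2. By $(\ast)$, $v\in B$. ∎

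**Lemma 8.** *Let $t\ge t_0$. Suppose a $t$-colouring on $U$ is reduced and has $\delta_i(U)\ge1$ for all $i$. Then there are a set $X\subseteq U$ of size $b$ and an integer $m$, with $1\le m\le b\le(r+1)m$, such that after renaming colours the numbers $\Delta_i=\delta_i(U\setminus X)-\delta_i(U)$ satisfy*
$$\Delta_1\ge-m,\qquad\Delta_2\ge rm-b,\qquad\Delta_i\ge(r-1)b\quad(i\ge3).$$

**Proof.** Any matching of size $\lfloor|U|/r\rfloor$ uses all $t$ colours, so Lemma 7 gives a set $B$.

We use the following observation. Suppose that, for every $L\subseteq U\setminus X$, the set $X\cup L$ has a matching avoiding $i$ of size $\min\{q,\lfloor|X\cup L|/r\rfloor\}$. Then
$$\Delta_i\ge rq-|X|. \tag{3}$$
To see this, let $L$ be the set missed by a maximum matching avoiding $i$ in $U\setminus X$. Since $\ell_i(U)\ge r$, the minimum must equal $q$. Thus $\ell_i(U)\le\ell_i(U\setminus X)+|X|-rq$.

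For $X\subseteq B$ and $i\ge3$, no edge meeting $X$ has colour $i$. So (3) applies with $q=|X|$ and gives the required bound on $\Delta_i$.

If $B$ contains edges of both colours, it contains two such edges sharing $r-1$ vertices. Let $X$ be their union and $m=1$. By (2), $\Delta_1,\Delta_2\ge-1$, as required.

Otherwise we may assume that all subsets of $B$ of size $\min\{r,|B|\}$ have colour 1. Let $S$ be a largest subset of $B$ of colour 2, or $S=\emptyset$ if there is none. Take $X=B$ and $m=|B\setminus S|\ge1$. Then $|S|\le r-1$ and $b\le rm$.

Every proper superset of $S$ in $B$ of size at most $r$ has colour 1. By (B2), so does every vertex of $B\setminus S$, and hence every nonempty subset of $B\setminus S$ of size at most $r$. Choose disjoint edges, each meeting $B\setminus S$, with the first containing $S$. They all have colour 1. So (3) applies with $i=2$ and $q=m$.

It remains to show that $\Delta_1\ge-m$. If $S=\emptyset$, this follows from (2). Otherwise put $\ell=\ell_1(U\setminus B)$. If $\ell\ge r-|S|$, we can add an edge meeting $B$ exactly in $S$, so $\ell_1(U)\le\ell+m$. If $\ell<r-|S|$, then $\ell_1(U)\le\ell+b\le r-1+m$, so $\delta_1(U)\le m$. In both cases $\Delta_1\ge-m$. ∎

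**Proposition 9.** *If $t\ge t_0$ and $(t,d)$ is bad, then $(t-1,rd)$ or $(t-2,r^2d)$ is bad.*

**Proof.** Take a $(t,d)$-counterexample on $V$. Choose a minimal $U\subseteq V$ such that, for all distinct colours $i,j,l$,
$$r\delta_i(U)+\delta_j(U)\ge(r+1)d-|V\setminus U|, \tag{4}$$
$$r(r-1)\delta_i(U)+(r-1)\delta_j(U)+\delta_l(U)\ge r^2d. \tag{5}$$
Such a set exists because $V$ qualifies. By minimality, $U$ is reduced.

Suppose all $\delta_i(U)\ge1$, and delete the set $X$ from Lemma 8. We have $-m\le rm-b\le(r-1)b$, and the coefficients in (4) and (5) are non-increasing. So the left side of (4) changes by at least $-rm+(rm-b)=-b$. The left side of (5) changes by at least
$$-r(r-1)m+(r-1)(rm-b)+(r-1)b=0.$$
Thus $U\setminus X$ also qualifies, contradicting minimality.

We may therefore write $\delta_i=\delta_i(U)$ with $0=\delta_1\le\delta_2\le\cdots$. Put $x=|V\setminus U|$. By (2), (4) and (5),
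$$x\ge d,\qquad\delta_2\ge(r+1)d-x,\qquad(r-1)\delta_2+\delta_3\ge r^2d.$$
Merging one colour into another does not decrease $\delta_i$ for any surviving colour $i$.

If $\delta_2=0$, then $\delta_3\ge r^2d$ and $|U|<dN_t-(r+1)d=r^2dN_{t-2}$. Merging colours 1 and 2 into 3 gives a $(t-2,r^2d)$-counterexample.

If $\delta_2>0$, merge colour 1 into 2. Add $y=\max\{0,rd-\delta_2\}\le x-d$ new vertices, and give colour 2 to every edge meeting them. The new value of $\delta_2$ is at least $rd$. For $i\ge3$, the new value of $\delta_i$ is at least $\delta_3-(r-1)y\ge rd$. There are at most $|V|-d<rdN_{t-1}$ vertices, so this is a $(t-1,rd)$-counterexample. ∎

**Proof of Theorem 4.** If $(t,d)$ is bad, repeated use of Proposition 9 gives a bad pair $(t',r^{t-t'}d)$ with $1\le t'<t_0$ and $t'\le t$. By Proposition 6, $r^{t-t'}d$ is bounded in terms of $r$. Hence so are $t$ and $d$. ∎

## 5. Two-coloured matchings in graphs

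### Constructions

In both constructions the vertices form an ordered list of coloured blocks. Each edge takes the colour of the first block it meets.

**Proof of Proposition 3.** Write $k-1=2q$ with $q=2^{t-2}p$. Use blocks $A_1,\dots,A_{t-1},B_1,\dots,B_{t-1},Q$, in this order. Give $A_i$ and $B_i$ colour $i$, and $Q$ colour $t$. Let
$$|B_i|=2^{t-1-i}p,\qquad|A_i|=q-|B_i|,\qquad|Q|=2q+p+1.$$
A matching in two colours other than $t$ has at most $2q$ edges.

In a matching with colours $i$ and $t$, all edges missing $A_i$ lie in $B_i\cup\dots\cup B_{t-1}\cup Q$. This set has $2|B_i|+2q+1$ vertices, so the matching has at most $|A_i|+|B_i|+q=2q$ edges. The colouring has $(t+1)q+p+1$ vertices, as required. ∎

**Lower bound in Theorem 2.** Put $K=k-1$ and $e=\lfloor2K/3\rfloor$. Take $2K+e+1=\lfloor(8k-2)/3\rfloor-1$ vertices in blocks of colours $1,2,3,4$. The first three blocks have sizes $\lceil e/2\rceil,\lceil e/2\rceil,e$.

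A matching in two of the first three colours has at most $\lceil3e/2\rceil\le K$ edges. A matching in colour 4 and one other colour misses at least $e$ vertices of the first three blocks. So it too has at most $K$ edges. ∎

### Upper bound in Theorem 2

Put $K=k-1$, $d=\lfloor2K/3\rfloor+1$ and $n=2K+d+1=\lfloor(8k-2)/3\rfloor$. Since $2K<3d$,
$$n\le4d\qquad\text{and}\qquad4K-2d<n-1.$$
Suppose a 4-colouring of $K_n$ has no 2-coloured matching of size $k$.

For each pair $R$ of colours, consider the graph of edges with colours outside $R$. The Tutte–Berge formula gives a set $X_R$ whose deletion leaves at least $|X_R|+d+1$ odd components. Merge any even components into an odd one. This partitions $V\setminus X_R$ into at least $|X_R|+d+1$ odd *$R$-parts*, and edges between different parts have colours in $R$. Counting vertices gives
$$2|X_R|+|C|-1\le2K\quad\text{for every $R$-part }C. \tag{6}$$
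Say that $R$ *separates* two vertices if they lie in different $R$-parts. Pairs of colours with empty common intersection cannot all separate the same two vertices.

Let $R,R'$ be complementary, and let $Y=V\setminus(X_R\cup X_{R'})$, which is nonempty by (6). If $Y$ meets two $R$-parts, then the graph of $R$-separated pairs on $Y$ is connected, so $Y$ lies in one $R'$-part. Hence we may name the pairs so that $Y$ lies in one $R$-part.

Call this part *main*, call $R$ *low*, and call $R'$ *high*. All other $R$-parts lie in $X_{R'}$, so $|X_{R'}|\ge d$. As $|X_{R'}|\le K$, each of these parts $C$ satisfies $|X_R|+|C|-1\le K-d$. For now, choose the main part of each high pair arbitrarily.

Associate with each pair $R$ the function equal to $-1$ on $X_R$, to $0$ on the main part, and to $1/|C|$ on every other part $C$. Its sum over $V$ is at least $d$, and its values lie in $\{-1,1\}\cup[0,\frac13]$. Two distinct vertices with nonnegative values are separated if their values differ or one value is 1.

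Let $f_1,f_2,f_3$ be the functions of the low pairs, and let $g_i$ belong to the pair complementary to that of $f_i$. We identify each pair with its function. Put $h_i=f_i+g_i$. Since $f_i>0$ implies $g_i=-1$, we have
$$h_i>0\iff f_i=0<g_i,\qquad h_i\in[-2,-\tfrac23]\cup[0,\tfrac13]\cup\{1\}.$$

The three low pairs form a triangle or a star on the four colours. With $\{i,j,l\}=\{1,2,3\}$, the following triples have empty intersection:

* in the triangle case, $f_1f_2f_3$ and $f_ig_jg_l$;
* in the star case, $g_1g_2g_3$ and $g_if_jf_l$.

If a function is positive at $v$, it fails to separate $v$ from at most $2K-d$ other vertices. This bound improves to $K-d$ if the function is low, and to $K$ if its value is 1. Since $(K-d)+K+(2K-d)<n-1$, we obtain the following.

$(\dagger)$ *If all three functions in a listed triple are positive at $v$ and one is low, then the other two are high and less than 1 at $v$.*

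Finally, $\sum_v(h_1+h_2+h_3)(v)\ge6d>4n/3$. So some vertex is *heavy*, meaning that $h_1+h_2+h_3>4/3$ there. If a heavy vertex has $h_i\le0$, then it has $h_i=0$ and $h_j=h_l=1$.

**Step 1: some vertex $z$ has $g_1,g_2,g_3\ge0$.** Take a heavy vertex $u$. We are done unless, say, $g_1(u)=-1$. Then $f_1=g_2=g_3=1$ and $f_2=f_3=0$ at $u$. In the triangle case this contradicts $(\dagger)$.

In the star case, a vertex with $f_2>0$ and $g_3\ge0$ is separated from $u$ by $f_2$ and $g_3$, and hence not by $f_1$. There are at most $K-d$ such vertices. At least $d$ vertices have $f_2>0$, so at least $2d-K$ have $g_2=g_3=-1$. Therefore at most $3K-(2d-K)<n$ vertices have some $g_i=-1$. This proves Step 1.

Now choose the main parts of the high pairs to contain $z$. All facts stated before Step 1 remain valid, and all six functions are at most 0 at $z$.

Any nonnegative combination $\Phi$ of the six functions with coefficient sum $4\lambda$ satisfies $\sum_v\Phi(v)\ge4\lambda d\ge\lambda n$. In each case below we find a $\Phi$ violating this. Since $\Phi(z)\le0$, it is enough to show $\Phi\le\lambda$ everywhere.

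**Step 2: the triangle case.** Suppose that, after permuting indices, some $u$ has $f_1=f_2=1$ and $f_3=0$. Take $\lambda=2$ and
$$\Phi=(2f_1+g_1)+(2f_2+g_2)+2f_3.$$
Each bracket is at most 1, and is at most $-1$ when its $f_i$ equals $-1$. If $f_3(y)>0$, then $f_3$ separates $y$ from $u$, so $f_1(y)=-1$ or $f_2(y)=-1$. Thus $\Phi\le2$ everywhere.

If there is no such $u$, take $\lambda=3$ and $\Phi=\sum_i(3f_i+g_i)$. The $i$-th term equals 2 if $f_i=1$, and equals $g_i$ if $f_i=0$. Otherwise it is at most 0, and it is at most $-2$ if $f_i=-1$.

Suppose $\Phi(y)>3$. Then, say, $f_1(y)=1$. If a second $f_i$ equals 1 at $y$, the third equals $-1$ by $(\dagger)$ and our assumption, giving $\Phi(y)\le2$. So $f_2=f_3=0$ and $g_2+g_3>1$ at $y$. Then $g_2$ and $g_3$ are positive and one equals 1, contradicting $(\dagger)$.

**Step 3: the star case.** No vertex has $g_1,g_2,g_3>0$, since all three functions would separate it from $z$.

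Suppose that, after permuting indices, some $u$ satisfies
$$f_1(u)>0,\qquad h_2(u)>0,\qquad h_3(u)=1. \tag{7}$$
Take $\lambda=2$ and
$$\Phi=h_1+(2f_2+g_2)+(2f_3+g_3).$$
Each of the three terms is at most 1. So if $\Phi(y)>2$, all three are positive at $y$. In particular $f_1(y)=0<g_1(y)$ and $f_2(y),f_3(y)\ge0$, and $f_1$ separates $y$ from $u$.

If $f_2(y)>0$, then $f_2$ also separates them, which forces $g_3(y)=-1$. Then $f_3(y)>0$, contradicting $(\dagger)$ for $g_1f_2f_3$. So $f_2(y)=0<g_2(y)$. It follows that $g_3(y)\le0$, and hence $f_3(y)>0$.

Now $f_1$ and $f_3$ both separate $y$ from $u$, so $y$ lies in the $g_2$-part $C$ containing $u$. Therefore $\Phi\le2$ outside $C$, and $\Phi\le2+1/|C|$ on $C$. This gives $\sum_v\Phi(v)\le2(n-1)+1<2n$, a contradiction.

Finally, suppose that no vertex satisfies (7) under any permutation of indices. Take a heavy vertex $v$. Not all $h_i(v)$ are positive, so we may assume $h_1=h_2=1$ and $h_3=0$ at $v$. Then $g_3(v)\le0$, and $f_3(v)\le0$ by our assumption. Hence $g_3(v)=0$.

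Take $\lambda=2$ and $\Phi=h_1+h_2+2h_3$. If $\Phi(y)>2$, then $h_3(y)>0$, so $g_3$ separates $y$ from $v$. Since $g_1(v)=g_2(v)=1$, we may assume by symmetry that $g_1(y)=-1$. Then $h_1(y)\le0$, so $\Phi(y)>2$ forces $h_3(y)=1$ and $h_1(y)+h_2(y)>0$.

Thus $h_2(y)>0$ and $f_1(y)=h_1(y)+1>0$, so $y$ satisfies (7), contrary to assumption. Hence $\Phi\le2$ everywhere. This final contradiction proves Theorem 2. ∎
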